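\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\eff}{\operatorname{eff}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\HSP}{\mathrm{HSP}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The most efficient point-push mapping classes\\ on the punctured disk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rod moving among $N$ fixed obstacles in a disk determines a point-push
mapping class. Its efficiency is its topological entropy divided by its word
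length in the standard loops around single obstacles. Boyland and Harrington
bounded the maximal efficiency $\Eff(N)$ from both sides and conjectured that
for $N\geq3$ it is attained by the hypotrochoid protocol $\HSP_N$. We prove
this conjecture. For every $N\geq 3$ we have $\Eff(N)=\log\mu_N$, where
$\mu_N$ is the largest real root of $x^{N+1}-3x^N+3x-1$. The only maximizers
are the cyclic permutations of the nonzero powers of $\HSP_N$, and each
departure from this pattern costs a definite amount of entropy. The upper bound
comes from a system of length inequalities in a free group that takes
cancellation into account. We also prove that the dilation of $\HSP_N$ is a
Salem number for $N\geq4$.
\end{abstract}

\section{Introduction}

When rods move periodically through a planar fluid, the mapping class of the
resulting homeomorphism depends only on the braid that they trace. The entropy
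$h(\chi)$ of this class $\chi$ is therefore a lower bound for the topological
entropy of the fluid motion, whatever the fluid may be \cite{BAS}. Longer
motions can have more entropy, so to compare stirring protocols one fixes a set
of elementary motions and divides the entropy by the number of them used.

This normalization goes back to Thiffeault and Finn \cite{TF} and Moussafir
\cite{Mou}. For the Artin generators of the braid group, Finn and Thiffeault
\cite{FT} proved that the entropy per generator is at most the logarithm of the
golden ratio. Smith and Dunn \cite{SD} studied a version of the problem for
braids on lattice graphs and conjectured its solution. For point-push classes,
Dowdall \cite{Dow} compared the entropy with another measure of size, the
self-intersection number of the pushing curve.

We consider the problem studied by Boyland and Harrington \cite{BH}, in which
one rod, the \emph{stirrer}, moves among $N$ fixed \emph{obstacles}. The
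corresponding mapping classes of the $(N+1)$-punctured disk $D_{N+1}$ are the
\emph{point-push protocols}. They form a free group $\cP_N$ on generators
$\alpha_1,\dots,\alpha_N$, where $\alpha_k$ takes the stirrer once
counterclockwise around the $k$th obstacle. Writing $|\chi|$ for the word
length in the $\alpha_k^{\pm1}$, put
\[
\eff(\chi)=\frac{h(\chi)}{|\chi|},\qquad
\Eff(N)=\sup\{\eff(\chi):\chi\in\cP_N,\ \chi\neq1\}.
\]
The main theorem of \cite{BH} provides explicit matrices $H^{(N)}$ and
$\hat H^{(N)}$ whose spectral radii satisfy
\begin{equation}\label{BHbounds}
\frac{\log\rho(H^{(N)})}{N}\leq\Eff(N)\leq\frac{\log\rho(\hat H^{(N)})}{N},
\end{equation}
and shows that both bounds tend to $\log 3$. The lower bound is the efficiency
of the \emph{hypotrochoid stirring protocol}
\[
\HSP_N=\alpha_1\alpha_2\cdots\alpha_N .
\]
Boyland and Harrington proved that $\Eff(2)=\log(1+\sqrt2)$, attained by
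$\alpha_1\alpha_2^{-1}$, and conjectured that $\HSP_N$ is optimal for all
$N\geq3$. We know of no later improvement of \eqref{BHbounds}.

Our main theorem proves the conjecture, gives the value of the maximum, and
identifies all the protocols that attain it. For $N\geq3$ let $\mu_N$ be the
unique root in $(1,\infty)$ of
\begin{equation}\label{pdef}
p_N(x)=x^N-2(x^{N-1}+\dots+x)+1=\frac{x^{N+1}-3x^N+3x-1}{x-1}.
\end{equation}

\begin{theorem}\label{main}
For every $N\geq3$,
\[
\Eff(N)=\eff(\HSP_N)=\log\mu_N .
\]
A nontrivial $\chi\in\cP_N$ has $\eff(\chi)=\Eff(N)$ if and only if its reduced
word is a cyclic permutation of $(\HSP_N)^q$ for some integer $q\neq0$.
\end{theorem}

For example, with $\tau=(1+\sqrt5)/2$ we have $\mu_3=\tau^2\approx2.618$ and
$\mu_4=\tau+\sqrt\tau\approx2.890$. As $N\to\infty$,
\[
\log3-\Eff(N)\sim 8\cdot3^{-N-1}.
\]

The uniqueness statement has a quantitative form. Call an ordered pair of
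letters \emph{regular} if it is $\alpha_k\alpha_{k+1}$ or
$\alpha_{k+1}^{-1}\alpha_k^{-1}$ for some $k$, with indices modulo $N$. Any
other pair is a \emph{defect}. If $\chi$ is cyclically reduced, let $\df(\chi)$
be the number of defects among its $|\chi|$ cyclically consecutive pairs of
letters. We show in Theorem~\ref{upper} that
\[
h(\chi)\leq|\chi|\log\mu_N-\frac{\df(\chi)}{N\,3^{N+2}} .
\]

Theorem~\ref{main} combines this inequality with the lower bound of
Theorem~\ref{lower}. Both use a bi-infinite family of loops on which all the
$\alpha_k^{\pm1}$ act by a single formula (\S\ref{recsec}). The lower bound is
then obtained by representing these loops by reflections of the line. This is
an elementary version of the double cover computation in \cite{BH}, which rests
on \cite{Fr} and \cite{BB}.

The main new step is the upper bound. The upper bound in \eqref{BHbounds} comes
from incidence matrices, which cannot detect cancellation. We write the images
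of the loops around the obstacles as conjugates of generators, and we record
the lengths of the $N$ conjugating words together with their diameter in the
word metric. After each move these words have a common left factor, so their
diameter is smaller than their lengths suggest. This one extra quantity
accounts for enough cancellation to give the sharp rate. To compare different
protocols we sort the lengths, adapting the treatment of column sums in
\cite[\S5.3]{BH}. The outcome is an invariant region that plays the role of the
unit ball of an extremal norm in the theory of the joint spectral radius
\cite{Ju}.

Boyland and Harrington also observed numerically that $\rho(H^{(N)})$ and
$\rho(\hat H^{(N)})$ appear to be Salem and Pisot numbers, respectively. We
prove this in \S\ref{algsec}, with the proviso that $\rho(H^{(3)})$ is a
quadratic unit. Other families of products of Dehn twists with Salem dilations
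were found by Shin \cite{Shin}.

\section{Preliminaries}

\subsection{Word growth and entropy}\label{growthsec}
Let $F$ be a free group with basis $x_1,\dots,x_m$ and word length $\ell$. The
entropy of an automorphism $a$ of $F$ is
\[
h(a)=\max_i\limsup_{q\to\infty}\frac{\log\ell(a^q(x_i))}{q}.
\]
It is independent of the basis. It is also unchanged when $a$ is composed with
an inner automorphism. Indeed, if $b(x)=g\,a(x)g^{-1}$, then $b^q(x)$ is the
conjugate of $a^q(x)$ by $g\,a(g)\cdots a^{q-1}(g)$. Hence $h(b)\leq h(a)$, and
equality follows by symmetry.

By Thurston--Nielsen theory, the infimum $h(\chi)$ of the topological entropies
of the homeomorphisms in a mapping class $\chi$ of $D_{N+1}$ equals the entropy
of the induced automorphism of $\pi_1(D_{N+1})$; see \cite{FLP} and
\cite[\S2.4]{BH}. We use only this algebraic description.

\subsection{The number $\mu_N$}

\begin{lemma}\label{mulem}
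For $N\geq3$ the polynomial $p_N$ has exactly one root $\mu_N$ in $(1,\infty)$.
Moreover $(3+\sqrt5)/2=\mu_3<\mu_4<\dots<3$, and $3-\mu_N\sim8\cdot3^{-N}$.
\end{lemma}

\begin{proof}
By Descartes' rule, $p_N$ has at most two positive roots. Since $p_N(0)=1$,
$p_N(1)=4-2N<0$ and $p_N(3)=4$, there is one in $(0,1)$ and one in $(1,3)$. We
have $p_3(x)=(x+1)(x^2-3x+1)$. The identity $p_{N+1}(x)=xp_N(x)-3x+1$ gives
$p_{N+1}(\mu_N)<0$, so $\mu_{N+1}>\mu_N$. Finally, \eqref{pdef} gives
$3-\mu_N=(3\mu_N-1)\mu_N^{-N}$. This is exponentially small, so
$\mu_N^N\sim3^N$, and the last assertion follows.
\end{proof}

From now on $N\geq3$ is fixed and $\mu=\mu_N$. Define
\[
\xi_0=1,\qquad \xi_1=2-\frac1\mu,\qquad
\xi_i=2+\frac{\xi_{i-1}}{\mu}\quad(2\leq i\leq N-1).
\]

\begin{lemma}\label{xilem}
We have $1=\xi_0<\xi_1<\dots<\xi_{N-1}=\mu$, and
\begin{gather}
2\mu-1=\mu\xi_1,\qquad 2\mu+\xi_{i-1}=\mu\xi_i\quad(2\leq i\leq N-1),
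\label{xi1}\\
\mu+\xi_{N-2}=\mu(\mu-1),\qquad 2\xi_1+1\leq\mu\xi_1 .\label{xi2}
\end{gather}
\end{lemma}

\begin{proof}
The identities \eqref{xi1} restate the definition. Iterating them gives
\[
\mu^{N-1}\xi_{N-1}=2(\mu^{N-1}+\dots+\mu)-1=\mu^N,
\]
so $\xi_{N-1}=\mu$. Monotonicity follows from $1<\xi_1<2<\xi_2$ and
$\xi_{i+1}-\xi_i=(\xi_i-\xi_{i-1})/\mu$ for $2\leq i\leq N-2$. The equality in
\eqref{xi2} is the case $i=N-1$ of \eqref{xi1}. The inequality is equivalent to
$\mu+\mu^{-1}\geq3$, which holds because $\mu\geq\mu_3$.
\end{proof}

\section{Point-push protocols and their action on loops}\label{recsec}

The stirrer is the leftmost puncture of $D_{N+1}$. In terms of the Artin
generators,
$\alpha_k=\sigma_1\cdots\sigma_{k-1}\sigma_k^2\sigma_{k-1}^{-1}\cdots\sigma_1^{-1}$.
By \cite[\S3.2]{BH}, the group $F=\pi_1(D_{N+1})$ has a basis
$\delta_1,\dots,\delta_{N+1}$ on which $\alpha_k$ acts by
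\begin{equation}\label{deltaact}
\alpha_k(\delta_k)=w_k^{-1}\delta_kw_k,\qquad
\alpha_k(\delta_i)=\delta_i\quad(i\neq k),
\end{equation}
where $w_k=\delta_{k+1}\cdots\delta_{N+1}\delta_1\cdots\delta_{k-1}$.

\medskip
\noindent\textbf{Conventions.} As in \cite{BH}, the leftmost letter of a
protocol is performed first. The symbol $\circ$ denotes ordinary composition of
maps, so the protocol $\alpha_1\alpha_2$ induces $\alpha_2\circ\alpha_1$ on $F$.

\subsection{A bi-infinite family of generators}
Put $u_i=\delta_1\cdots\delta_{i-1}$ for $1\leq i\leq N+2$, and let
\[
z=u_{N+2},\qquad y_i=u_i\delta_i^{-1}u_i^{-1}=u_iu_{i+1}^{-1}\quad(1\leq i\leq N).
\]
Since $y_1\cdots y_i=u_{i+1}^{-1}$, these elements form a basis of $F$. The
loop $z$ encircles the stirrer and $y_i$ encircles the $i$th obstacle. Define
$y_i$ for all $i\in\Z$ by
\[
y_{i+N}=z\,y_i\,z^{-1}.
\]
Then $z$ together with any $N$ consecutive $y_i$ is a basis of $F$. In these
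generators the Artin action takes the following form.

\begin{lemma}\label{actlem}
There are automorphisms $a_k$ of $F$, depending only on $k$ modulo $N$, such
that $a_k$ agrees with $\alpha_k$ up to an inner automorphism, $a_k(z)=z$, and
for all $k\in\Z$ and $\eps=\pm1$,
\begin{equation}\label{yact}
a_k^{\eps}(y_{k+\eps m})=y_k^{\eps}\,y_{k+\eps m}\,y_k^{-\eps}\quad(1\leq m<N),
\qquad a_k^{\eps}(y_{k+\eps N})=y_k .
\end{equation}
\end{lemma}

\begin{proof}
Let $1\leq k\leq N$ and $g=z^{-1}y_kz$. By \eqref{deltaact}, $\alpha_k$ fixes
$u_i$ for $i\leq k$, and so it fixes $y_i$ for $1\leq i<k$. In
\eqref{deltaact} we may replace $w_k$ by $\delta_kw_k=u_k^{-1}zu_k$, which
shows that $\alpha_k(y_k)=g$. From $u_{k+1}=y_k^{-1}u_k$ we obtain
$\alpha_k(u_i)=g^{-1}y_ku_i$ for $i=k+1$, and hence for all $k<i\leq N+2$.

Set $a_k(x)=g\,\alpha_k(x)g^{-1}$. Then $a_k(z)=y_kzg^{-1}=z$, and
\[
a_k(y_i)=y_ky_iy_k^{-1}\ \ (k<i\leq N),\qquad
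a_k(y_i)=gy_ig^{-1}\ \ (1\leq i<k),\qquad a_k(y_k)=g.
\]
Conjugating the last two formulas by $z$ gives \eqref{yact} for $\eps=1$.
Conjugation by powers of $z$ shows that it remains true when $k$ is changed by
a multiple of $N$. In particular $a_k(y_k)=y_{k-N}$, and
$a_k(y_{k-m})=y_{k-N}y_{k-m}y_{k-N}^{-1}$ for $1\leq m<N$. Thus
$a_k(y_k^{-1}y_{k-m}y_k)=y_{k-m}$, and we have \eqref{yact} for $\eps=-1$.
\end{proof}

\subsection{The recursion defined by a protocol}\label{stepsec}
Let $\chi\in\cP_N$ be cyclically reduced of length $L\geq1$. Number its letters
from the right,
\[
\chi=\alpha_{k_L}^{\eps_L}\cdots\alpha_{k_2}^{\eps_2}\alpha_{k_1}^{\eps_1},
\]
and extend the sequence of letters periodically to all $n\geq0$. The indices
matter only modulo $N$. We choose the integers $k_n$ successively so that
\[
k_n=k_{n-1}+\eps_{n-1}j_n\quad\text{with}\quad1\leq j_n\leq N .
\]
Put $s_n=\eps_{n-1}\eps_n$, and call $(s_n,j_n)$ the \emph{type} of step $n$.
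The type $(-1,N)$ never occurs, because $\chi$ is cyclically reduced. The pair
$\alpha_{k_n}^{\eps_n}\alpha_{k_{n-1}}^{\eps_{n-1}}$ is regular exactly when
the type is $(1,N-1)$. In that case we call the step \emph{regular}, and
otherwise \emph{defective}.

Let $\Phi_n=a_{k_1}^{\eps_1}\circ\dots\circ a_{k_n}^{\eps_n}$ and
$\phi=\Phi_L$. Then $\Phi_{qL}=\phi^q$, and $h(\phi)=h(\chi)$ by
\S\ref{growthsec}. For $m\in\Z$ define
\[
Y^{(n)}_m=\Phi_n(y_{k_n+\eps_nm}),\qquad\text{so that}\qquad
Y^{(n)}_{m+N}=z^{\eps_n}Y^{(n)}_mz^{-\eps_n}.
\]
When discussing a single step $n$, we write its type as $(s,j)$, and we use
unprimed symbols for time $n-1$ and primed symbols for time $n$. Since
$k'=k+\eps j$ and $k'+\eps'm=k+\eps(j+sm)$, Lemma~\ref{actlem} gives
\begin{equation}\label{Yrec}
Y'_m=Y_j^{\eps'}\,Y_{j+sm}\,Y_j^{-\eps'}\quad(1\leq m<N),\qquad Y'_N=Y_j .
\end{equation}

We measure the word length $\ell$ in the basis $z,e_1,\dots,e_N$, where
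$e_m=Y^{(0)}_m$. At time $qL$ we have $\eps_{qL}=\eps_0$ and
$k_{qL}=k_0+r_qN$ for an integer $r_q$ with $|r_q|\leq qL$. Therefore
\begin{equation}\label{return}
\phi^q(z)=z,\qquad \phi^q(e_m)=z^{-r_q}\,Y^{(qL)}_m\,z^{r_q}\quad(1\leq m\leq N).
\end{equation}

\section{The lower bound}

Every step of $\HSP_N$ is regular, so the recursion \eqref{Yrec} is the same at
all times. It becomes linear when the loops are represented by reflections.

\begin{theorem}\label{lower}
For $N\geq3$ we have $h(\HSP_N)\geq N\log\mu_N$.
\end{theorem}

\begin{proof}
Let $R_v(x)=2v-x$ be the reflection of $\R$ with center $v$, so that
$R_uR_vR_u^{-1}=R_{2u-v}$. Define a homomorphism $\theta$ from $F$ to the
isometry group of $\R$ by
\[
\theta(z)=R_0,\qquad\theta(e_m)=R_{\xi_m}\quad(1\leq m<N),\qquad\theta(e_N)=R_1 .
\]
Suppose that at some time $\theta(Y_m)=R_{v_m}$ for $1\leq m\leq N$. Then
$\theta(Y_{m+N})=R_{-v_m}$. By \eqref{Yrec} with $(s,j)=(1,N-1)$, the centers
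at the next time are
\[
v_1'=2v_{N-1}-v_N,\qquad v'_m=2v_{N-1}+v_{m-1}\quad(2\leq m<N),\qquad v'_N=v_{N-1}.
\]
By Lemma~\ref{xilem}, the initial vector $(\xi_1,\dots,\xi_{N-1},1)$ is an
eigenvector of this linear map with eigenvalue $\mu$. Hence
$\theta(Y_N^{(n)})=R_{\mu^n}$, and by \eqref{return} the isometry
$\theta(\phi^q(e_N))$ moves $0$ a distance $2\mu^{qN}$. The image of each basis
element moves $0$ by at most $2\mu$. It follows that
$\ell(\phi^q(e_N))\geq\mu^{qN-1}$.
\end{proof}

\section{The upper bound}

We return to an arbitrary cyclically reduced $\chi$, with the notation of
\S\ref{stepsec}. We first convert \eqref{Yrec} into inequalities between $N+1$
numbers. We then bound the effect of a step by one of two monotone maps,
according to whether the step is regular or defective.

\subsection{Conjugating words and their diameter}
At each time we write $Y_m=g_mf_mg_m^{-1}$ with $f_m\in\{e_1,\dots,e_N\}$. At
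time $0$ take $g_m=1$ and $f_m=e_m$ for $1\leq m\leq N$. At every time extend
these to all $m\in\Z$ by $g_{m+N}=z^{\eps}g_m$ and $f_{m+N}=f_m$. In view of
\eqref{Yrec}, we may pass to the next time by setting
\begin{equation}\label{grec}
g'_m=Y_j^{\eps'}g_{j+sm}=g_j\,f_j^{\eps'}\,(g_j^{-1}g_{j+sm})\quad(1\leq m<N),
\qquad g'_N=g_j,
\end{equation}
with $f'_m=f_{j+sm}$ for $1\leq m<N$ and $f'_N=f_j$.

The \emph{state} at a given time is $(X,\Delta)=(X_1,\dots,X_N,\Delta)$, where
\[
X_m=\ell(g_m)+2,\qquad
\Delta=1+\max_{1\leq i,m\leq N}\ell(g_i^{-1}g_m).
\]
The additive constants serve only to make the next inequalities homogeneous.
For $p\in\Z$, let $\bar p\in\{1,\dots,N\}$ be its residue modulo $N$.

\begin{lemma}\label{lengthlem}
For a step of type $(s,j)$:
\begin{enumerate}
\item[(a)] $X'_N=X_j$;
\item[(b)] $X'_m\leq2X_j+X_{\overline{j+sm}}$ for $1\leq m<N$;
\item[(c)] $X'_1\leq X_j+\Delta$ if $1\leq j+s\leq N$;
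\item[(d)] $\Delta'\leq\max\{X_i+X_m:1\leq i<m\leq N\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. If $0<|i-p|<N$, then $\bar\imath\neq\bar p$ and
$g_i^{-1}g_p=g_{\bar\imath}^{-1}z^rg_{\bar p}$ with $|r|\leq1$. Hence
\begin{equation}\label{pair}
\ell(g_i^{-1}g_p)\leq X_{\bar\imath}+X_{\bar p}-3 .
\end{equation}
By \eqref{grec}, $X'_m\leq X_j+1+\ell(g_j^{-1}g_{j+sm})$ for $1\leq m<N$. This
gives (b) by \eqref{pair}, and (c) by the definition of $\Delta$. For
$1\leq i,m<N$, \eqref{grec} also gives
\[
(g'_i)^{-1}g'_m=g_{j+si}^{-1}\,g_{j+sm},\qquad
(g'_N)^{-1}g'_m=f_j^{\eps'}\,g_j^{-1}g_{j+sm}.
\]
Part (d) now follows from \eqref{pair}.
\end{proof}

\subsection{Two comparison maps}
Let $\cC$ be the cone of vectors $b=(b_0,\dots,b_{N-1};d)$ satisfying
\[
0\leq b_0\leq b_1\leq\dots\leq b_{N-1},\qquad 0\leq d\leq b_{N-1}.
\]
We abbreviate $b_{N-1}$ to $B$. Say that $b\in\cC$ \emph{dominates} the state
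$(X,\Delta)$ if $\Delta\leq d$ and there is a bijection
$r:\{1,\dots,N\}\to\{0,\dots,N-1\}$ such that
\[
r(N)=0,\qquad r(1)=1,\qquad X_m\leq b_{r(m)}\quad(1\leq m\leq N).
\]
We call $r(m)$ the \emph{rank} of position $m$. Thus the two end positions must
obey the two smallest bounds, while the other bounds may be assigned in any
order. The condition at the ends will compensate for the steps to which
Lemma~\ref{lengthlem}(c) does not apply.

For $b\in\cC$ define $G(b)=(b'_0,\dots,b'_{N-1};d')$ by
\begin{equation}\label{Gdef}
\begin{aligned}
b'_0&=B, & b'_1&=\max\{B+d,\ 2b_1+b_0\},\\
d'&=B+b_{N-2},\qquad & b'_i&=2B+b_{i-1}\quad(2\leq i\leq N-1).
\end{aligned}
\end{equation}
Define $G_-(b)$ by the same formulas, except that $b'_2$ is replaced by
\[
b_2^-=\max\{2B+b_0,\ 2b_1+b_2\}.
\]
We have
\[
B\leq b'_1\leq2B+b_0\leq b_2^-\leq b'_2\leq\dots\leq b'_{N-1},\qquad d'\leq2B .
\]
So $G$ and $G_-$ map $\cC$ to itself, and $G_-(b)\leq G(b)$. Here and below,
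vectors are compared coordinate by coordinate. Both maps preserve this order
and commute with multiplication by positive scalars.

\begin{proposition}\label{compare}
Suppose that $b\in\cC$ dominates the state before a step. Then the state after
the step is dominated by $G(b)$ if the step is regular, and by $G_-(b)$ if it
is defective.
\end{proposition}

\begin{proof}
Let the step have type $(s,j)$, and let $r$ be a rank function for the old
state. Write $c=G(b)$ if the step is regular and $c=G_-(b)$ otherwise.
Lemma~\ref{lengthlem}(a) and (d) give $X'_N\leq B=c_0$ and
$\Delta'\leq B+b_{N-2}$, as required.

The map $m\mapsto\overline{j+sm}$ is a bijection from $\{1,\dots,N-1\}$ to
$\{1,\dots,N\}\setminus\{j\}$. Write $Z_p=X'_m$ when $p=\overline{j+sm}$, and
let $p_0=\overline{j+s}$, so that $X'_1=Z_{p_0}$. By Lemma~\ref{lengthlem}(b),
\begin{equation}\label{Zbound}
Z_p\leq2b_{r(j)}+b_{r(p)}\qquad(p\neq j).
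\end{equation}
We must show that $Z_{p_0}\leq c_1$, and that the positions
$p\notin\{j,p_0\}$ can be matched bijectively with the ranks
$i\in\{2,\dots,N-1\}$ so that $Z_p\leq c_i$.

\medskip
\emph{Case 1: $j+s\notin\{1,\dots,N\}$.} The type is $(1,N)$ or $(-1,1)$. So the
step is defective and $\{j,p_0\}=\{1,N\}$. By \eqref{Zbound},
$Z_{p_0}\leq2b_1+b_0\leq c_1$. Let each $p\notin\{1,N\}$ keep its rank
$i=r(p)$. Then $Z_p\leq2b_1+b_i$. For $i=2$ this is at most $b_2^-=c_2$, and
for $i\geq3$ it is at most $b_{i-1}+2B=c_i$.

\medskip
\emph{Case 2: $j+s\in\{1,\dots,N\}$.} Lemma~\ref{lengthlem}(c) gives
$Z_{p_0}\leq B+d\leq c_1$. Since the type $(-1,N)$ does not occur, we have
$j\neq N$, and so $r(j)\geq1$. For $p\notin\{j,N\}$ put
\[
r'(p)=\begin{cases}r(p)+1&\text{if }r(p)<r(j),\\ r(p)&\text{if }r(p)>r(j).\end{cases}
\]
This is a bijection onto $\{2,\dots,N-1\}$, and
\begin{equation}\label{rerank}
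Z_p\leq2B+b_{r'(p)-1}.
\end{equation}
Indeed, if $r(p)<r(j)$ this follows from \eqref{Zbound} and $b_{r(j)}\leq B$.
If $r(p)>r(j)$ it follows from \eqref{Zbound}, $b_{r(j)}+b_{r(p)}\leq2B$ and
$b_{r(j)}\leq b_{r(p)-1}$.

If the step is regular, then $p_0=N$ and $r'$ is the required matching.

If the step is defective, then $p_0\neq N$, so we must remove $p_0$ from the
matching and insert $N$. Give position $N$ the rank $2$. This is allowed, since
$Z_N\leq2B+b_0\leq c_2$ by \eqref{Zbound}. If $r'(p_0)\neq2$, give the vacated
rank $r'(p_0)\geq3$ to the position $p_1$ with $r'(p_1)=2$. This is allowed,
since $Z_{p_1}\leq2B+b_1\leq c_{r'(p_0)}$. Every other position $p$ keeps the
rank $r'(p)\geq3$, and then \eqref{rerank} says that $Z_p\leq c_{r'(p)}$.
\end{proof}

\subsection{The growth of the comparison maps}
By Lemma~\ref{xilem}, the positive vector
\[
\xi=(\xi_0,\xi_1,\dots,\xi_{N-1};\,\mu-1)
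\]
belongs to $\cC$. Put $\kappa=1-3^{-N-2}$.

\begin{lemma}\label{eigenlem}
We have $G(\xi)=\mu\xi$ and $G^{N-1}(G_-(\xi))\leq\kappa\,\mu^N\xi$.
\end{lemma}

\begin{proof}
For $b=\xi$ we have $B=\mu$ and $B+d=2\mu-1$. The first assertion is then
exactly the content of \eqref{xi1} and \eqref{xi2}.

For $1\leq t\leq N$ let $c^{(t)}=G^{t-1}(G_-(\xi))$, so that
$c^{(t)}\leq\mu^t\xi$. Call a coordinate of $c^{(t)}$ \emph{short} if it is
smaller than the same coordinate of $\mu^t\xi$ by at least $1/3$. Since
$2\xi_1+\xi_2=6-\mu^{-2}<2\mu+1$, we have
\[
c^{(1)}_2=2\mu+1=\mu\xi_2-(1-\mu^{-1}).
\]
Thus $c^{(1)}_2$ is short. The formula $b'_i=2B+b_{i-1}$ shows inductively that
$c^{(t)}_{t+1}$ is short for $1\leq t\leq N-2$. In particular $c^{(N-2)}_{N-1}$
is short, and it follows that $c^{(N-1)}_0$ and $c^{(N-1)}_{N-1}$ are both
short. Each linear form in \eqref{Gdef}, including the two inside the maximum,
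has nonnegative coefficients and contains $b_0$ or $B$ with coefficient at
least $1$. So every coordinate of $c^{(N)}$ is short. The coordinates of
$\mu^N\xi$ are at most $\mu^{N+1}<3^{N+1}$, and the second assertion follows.
\end{proof}

\begin{remark}
The inequality in \eqref{xi2} controls the steps of type $(-1,1)$, and it is an
equality when $N=3$. With two obstacles, these are the steps of the optimal
protocol $\alpha_1\alpha_2^{-1}$ found in \cite{BH}.
\end{remark}

\subsection{The entropy bound and the case of equality}

\begin{theorem}\label{upper}
If $N\geq3$ and $\chi\in\cP_N$ is nontrivial and cyclically reduced, then
\[
h(\chi)\leq|\chi|\log\mu_N-\frac{\df(\chi)}{N\,3^{N+2}} .
\]
\end{theorem}

\begin{proof}
At time $0$ we have $X_m=2$ for all $m$ and $\Delta=1$, so the state is
dominated by $b^{(0)}=2\xi$. Let $b^{(n)}=G(b^{(n-1)})$ if step $n$ is regular
and $b^{(n)}=G_-(b^{(n-1)})$ otherwise. By Proposition~\ref{compare}, $b^{(n)}$
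dominates the state at time $n$.

Suppose that $b^{(n)}\leq C\xi$ for some $C>0$. By Lemma~\ref{eigenlem} and
$G_-\leq G$, we have $b^{(n+1)}\leq C\mu\xi$. If step $n+1$ is defective, we
also have $b^{(n+N)}\leq C\kappa\mu^N\xi$.

Let $L=|\chi|$. Exactly $q\df(\chi)$ of the first $qL$ steps are defective.
Cover them by disjoint blocks of $N$ consecutive steps, starting each block at
the first defective step not yet covered. At least $q\df(\chi)/N$ blocks are
needed, and all but at most one of them end by time $qL$. Hence
\[
b^{(qL)}\leq2\kappa^{-1}\Lambda^q\,\xi,\qquad\text{where}\quad
\Lambda=\mu^L\kappa^{\df(\chi)/N}.
\]
Note that $\Lambda\geq(\mu\kappa)^L>1$. Since
$\ell(Y_m)\leq2\ell(g_m)+1\leq2X_m$, equation \eqref{return} gives
\[
\ell(\phi^q(e_m))\leq4\mu\kappa^{-1}\Lambda^q+2qL\qquad(1\leq m\leq N).
\]
As $\phi$ fixes $z$, we conclude that $h(\chi)=h(\phi)\leq\log\Lambda$. Finally,
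$\log\kappa\leq-3^{-N-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\chi\neq1$ and let $\chi_0$ be its cyclic reduction. Entropy is invariant
under conjugation, so Theorem~\ref{upper} gives
\[
h(\chi)=h(\chi_0)\leq|\chi_0|\log\mu\leq|\chi|\log\mu .
\]
With Theorem~\ref{lower}, this proves that $\Eff(N)=\eff(\HSP_N)=\log\mu$.

If $\eff(\chi)=\log\mu$, then $\chi=\chi_0$ and $\df(\chi)=0$. In the cyclic
word of $\chi$, each $\alpha_k$ is then followed by $\alpha_{k+1}$ and each
$\alpha_{k+1}^{-1}$ by $\alpha_k^{-1}$. So $\chi$ is a cyclic permutation of
$(\HSP_N)^q$ for some $q\neq0$. Conversely, such a word has length $|q|N$ and
entropy $|q|\,h(\HSP_N)=|q|N\log\mu$.
\end{proof}

\begin{remark}
We have not optimized the coefficient of $\df(\chi)$ in Theorem~\ref{upper},
but its exponential order is correct. For $N\geq4$ the word
$\alpha_1\cdots\alpha_{N-1}\in\cP_N$ has one defect. Filling in the last
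obstacle turns it into $\HSP_{N-1}$ and cannot increase word growth, so its
entropy is at least $(N-1)\log\mu_{N-1}$. The coefficient therefore cannot
exceed $(N-1)\log(\mu_N/\mu_{N-1})\sim16N\cdot3^{-N-1}$.
\end{remark}

\section{The algebraic type of the spectral radii}\label{algsec}

We finish by identifying the two spectral radii in \eqref{BHbounds}. A real
algebraic integer greater than $1$ is a \emph{Pisot number} if its other
conjugates lie in the open unit disk. It is a \emph{Salem number} if they lie
in the closed unit disk and at least one lies on the unit circle. Both classes
are closed under taking positive integer powers.

It is proved in \cite[\S4]{BH} that $h(\HSP_N)=\log\rho(H^{(N)})$. So by
Theorem~\ref{main} the dilation of $\HSP_N$ is $\rho(H^{(N)})=\mu_N^N$.

\begin{proposition}
For $N\geq4$, both $\mu_N$ and $\rho(H^{(N)})$ are Salem numbers. For $N=3$ we
have $\rho(H^{(3)})=9+4\sqrt5$.
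\end{proposition}

\begin{proof}
The function $x\mapsto x^N(3-x)/(3x-1)$ maps the unit circle to itself with
degree $N-1$, so it takes the value $1$ at no fewer than $N-1$ points of the
circle. By \eqref{pdef}, those other than $x=1$ are roots of $p_N$. Since $p_N$
is reciprocal, its roots are therefore $\mu$, $\mu^{-1}$ and $N-2$ points of
the unit circle.

Because $\mu$ is a unit, the product of its conjugates has modulus $1$, so
$\mu^{-1}$ is one of them. If none lay on the circle, then $\mu+\mu^{-1}$ would
be an integer. For $N\geq4$ this is impossible, since Lemma~\ref{mulem} gives
$3<\mu+\mu^{-1}<10/3$. Finally, $\mu_3^3=9+4\sqrt5$.
\end{proof}

The other matrix in \eqref{BHbounds} is $\hat H^{(N)}=A^{(1)}\cdots A^{(N)}$,
where $A^{(k)}$ acts on row vectors in $\R^N$ by adding twice the $k$th
coordinate to each of the other coordinates.

\begin{proposition}
Let $\nu$ be the positive root of $x^N-2(x^{N-1}+\dots+x)-1$. Then
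$\rho(\hat H^{(N)})=\nu^N$, and this is a Pisot number.
\end{proposition}

\begin{proof}
Put $\zeta_0=1$ and $\zeta_i=2+\zeta_{i-1}/\nu$ for $1\leq i\leq N-1$. As in
Lemma~\ref{xilem}, $\zeta_{N-1}=\nu$. For
$v=(\zeta_{N-1},\dots,\zeta_1,\zeta_0)$ we find
\[
vA^{(1)}=\nu\,(\zeta_0,\zeta_{N-1},\dots,\zeta_1).
\]
In the same way, each of $A^{(2)},\dots,A^{(N)}$ in turn multiplies the vector
by $\nu$ and shifts it cyclically by one place. Hence $v\hat H^{(N)}=\nu^Nv$.
The matrix is nonnegative and $v$ is positive, so $\nu^N$ is the spectral
radius.

Brauer \cite{Br} proved that if $n\geq2$ and $c_1\geq\dots\geq c_n\geq1$ are
integers, then $x^n-c_1x^{n-1}-\dots-c_n$ has one root greater than $1$ and all
its other roots in the open unit disk. Thus $\nu$ is a Pisot number, and so is
$\nu^N$.
\end{proof}

\end{document}
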